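\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OP}{O_{\mathbb{P}}}

\title{\bf Tight Average-Case Bounds for Path-Following\\ in the Sign-Invariant Model of Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Path-following interior point methods halve the duality gap of a linear program with $n$ inequalities in $O(\sqrt n)$ iterations. They are much faster in practice, and a heuristic of Mizuno, Todd and Ye predicts $O(n^{1/4})$ iterations on typical inputs. For the simplex method, the distance between theory and practice was explained by the sign-invariant model, in which the data are arbitrary and each inequality is given a random direction. It has not been known whether this model also improves the factor $\sqrt n$. We show that it does not. There are data in general position such that, for a constant fraction of the feasible and bounded sign patterns, every polygonal curve in the $\ell_2$ neighborhood of the central path needs $\Omega(\sqrt n)$ segments to halve the gap. This matches the worst-case upper bound. The same holds for polynomial arcs of any fixed degree, and hence for higher-order predictors. In two-sided $\ell_\infty$ neighborhoods the bound is $\Omega(\sqrt{n/\log n})$.
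\end{abstract}

\tableofcontents

\section{Introduction}

Linear programs are solved in practice by the simplex method and by interior point methods, and both perform far better than their worst-case guarantees suggest. For the simplex method, an explanation was found in the 1980s. Fix any nondegenerate data, and choose the direction of each inequality by a fair coin. In this \emph{sign-invariant model}, suitable pivot rules need only quadratically many pivots on average \cite{AM,AKS,Todd86}. The model is attractive because it assumes nothing about the magnitudes of the data.

Interior point methods follow a curve called the central path. With $n$ inequalities, $O(\sqrt n)$ iterations halve the duality gap \cite{Renegar,MTY}, but observed iteration counts grow very slowly with $n$. Mizuno, Todd and Ye \cite{MTY} computed that their predictor--corrector method would need only $O(n^{1/4})$ iterations if a certain subspace were freshly random at every step. Their calculation is not an average-case analysis, since it does not come from a distribution on inputs.

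Dedieu, Malajovich and Shub \cite{DMS} brought the sign-invariant model to this setting. They proved that the average total curvature of the central path is linear in the number of variables, and suggested that this may help to explain the success of long steps. This leaves a basic question. \emph{In the sign-invariant model, can the central path be followed with $o(\sqrt n)$ steps per halving of the gap, on average?}

\paragraph{Our contributions.}
We answer this question in the negative. Whenever the numbers of variables and inequalities are proportional, we construct an open set of data for which a constant fraction of the feasible and bounded sign patterns require $\Omega(\sqrt n)$ steps (Theorem \ref{thm:l2}). The bound applies to every method that moves along polynomial arcs of bounded degree inside an $\ell_2$ neighborhood of the path, however it chooses these arcs. In particular, the predictor--corrector method takes $\Theta(\sqrt n)$ iterations on average on these data (Corollary \ref{cor:mty}). We also prove a bound of $\Omega(\sqrt{n/\log n})$ for two-sided $\ell_\infty$ neighborhoods, which contain all weighted central paths with comparable weights (Theorem \ref{thm:linf}).

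\paragraph{Related work.}
\emph{The sign-invariant model.} Haimovich \cite{Haimovich} and Adler \cite{Adler} showed that a parametric simplex path has linearly many pivots on average. The quadratic bounds for complete algorithms are in \cite{AM,AKS,Todd86}. The curvature bound of \cite{DMS} was refined by De Loera, Sturmfels and Vinzant \cite{DLSV}. We are not aware of an earlier lower bound on interior point iterations in this model.

\emph{Probabilistic analyses of interior point methods.} Rigorous bounds are known for Gaussian models \cite{Ye}, for rotation-symmetric models \cite{HB}, and in smoothed analysis \cite{DST}. These control how far the gap must be reduced before an optimal solution can be identified. They keep the worst-case factor $\sqrt n$ per halving.

\emph{Worst-case lower bounds.} Todd and Ye \cite{TY} proved an $\Omega(n^{1/3})$ bound for a class of long-step methods. Deza, Nematollahi and Terlaky \cite{DNT} used many redundant constraints to push the central path close to the vertices of a Klee--Minty cube. Mut and Terlaky \cite{MT} developed this idea to show that the exponent $1/2$ is tight for a variant of the predictor--corrector method. Lower bounds obtained by counting the segments of arbitrary polygonal curves in a neighborhood appear in \cite{ABGJ}; see also \cite{ADLNV}. All these constructions prescribe the direction of every inequality, so each concerns a single sign pattern.

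\paragraph{Organization of the rest of the paper.}
Sections \ref{sec:alg} and \ref{sec:model} define the algorithms and the model. Section \ref{sec:results} states the theorems, and Section \ref{sec:overview} outlines the proof. Section \ref{sec:prelim} collects four elementary lemmas. Sections \ref{sec:block}--\ref{sec:curves} prove the lower bound for a family of degenerate programs, and Section \ref{sec:generic} transfers it to data in general position. Section \ref{sec:conclusion} lists open problems.

\section{Central paths and the predictor--corrector algorithm}\label{sec:alg}

Products, quotients and inequalities between vectors are taken entrywise. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\one$ for the all-ones vector.

\medskip\noindent{\bf Sign patterns and neighborhoods.}
Let $A\in\R^{n\times d}$ have rank $d$, and let $b\in\R^n$ and $c\in\R^d$. A sign pattern $\sigma\in\{\pm1\}^n$ defines the program
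\[
\mathrm{LP}(\sigma):\qquad \min\ c^\top z\quad\text{subject to}\quad \sigma\,(Az+b)\ge 0 .
\]
Its strictly feasible primal--dual pairs form the set
\[
\cF(\sigma)=\{(\bx,\bs):\ \bx\in b+\mathrm{range}(A),\ A^\top\bs=c,\ \sigma\bx>0,\ \sigma\bs>0\}.
\]
The \emph{gap} of a pair is $\bx^\top\bs$, and we put $\mu=\bx^\top\bs/n$. The central path consists of the pairs with $\bx\bs=\mu\one$. For $0<\theta<1$ and $\Gamma>1$, its standard neighborhoods in $\cF(\sigma)$ are
\[
\cN_2(\theta)=\{\,|\bx\bs/\mu-\one|\le\theta\,\},\qquad
\cN_\infty(\Gamma)=\{\,\Gamma^{-1}\one\le \bx\bs/\mu\le\Gamma\one\,\}.
\]
Note that $\cN_2(\theta)\subseteq\cN_\infty(1/(1-\theta))$.

\begin{definition}
A \emph{curve of degree $D$ with $L$ arcs} is a continuous map $(\bx,\bs)$ from a compact interval to $\R^{2n}$ that is polynomial of degree at most $D$ on each of $L$ consecutive subintervals. The $L-1$ break times are its \emph{knots}.
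\end{definition}

Newton-based methods trace curves of degree $1$. Methods with power series predictors \cite{MAR} trace curves of higher degree.

\medskip\noindent{\bf The predictor--corrector algorithm.}
The Newton direction with parameter $\nu$ solves
\[
\Delta\bx\in\mathrm{range}(A),\qquad A^\top\Delta\bs=0,\qquad \bs\,\Delta\bx+\bx\,\Delta\bs=\nu\mu\one-\bx\bs .
\]
One iteration of the algorithm of \cite{MTY} starts in $\cN_2(1/4)$ and does the following.
\begin{enumerate}
\item Move along the direction with $\nu=0$ for as long as the pair stays in $\cN_2(1/2)$.
\item Take a full step along the direction with $\nu=1$.
\end{enumerate}
It is shown in \cite{MTY} that the second step preserves $\mu$ and ends in $\cN_2(1/4)$, and that $O(\sqrt n)$ iterations halve $\mu$. After a fraction $\alpha$ of the second step, the products equal $(1-\alpha)\bx\bs+\alpha\mu\one+\alpha^2\Delta\bx\Delta\bs$. Their distance from $\mu\one$ is at most $((1-\alpha)/2+\alpha^2/4)\mu\le\mu/2$. So each iteration traces two segments in $\cN_2(1/2)$.

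\section{The sign-invariant model}\label{sec:model}

The data $(A,b,c)$ are in \emph{general position} if the following holds for every set $N$ of $d$ rows. The matrix $A_N$ is invertible, the solution of $(Az+b)_N=0$ makes no other entry of $Az+b$ vanish, and $A_N^{-\top}c$ has no zero entry. Such data form an open dense set.

Call $\sigma$ \emph{admissible} if $\mathrm{LP}(\sigma)$ is feasible and bounded. In general position, each set $N$ is an optimal basis for exactly one pattern, and each admissible pattern has exactly one optimal basis. Hence there are exactly $\binom nd$ admissible patterns, and these are the patterns with $\cF(\sigma)\ne\emptyset$.

In the sign-invariant model the data are fixed, and $\sigma$ is uniform among the admissible patterns. This is the conditional measure used in \cite{DMS} for jointly strictly feasible programs. A bound ``in the model'' is one that holds for all data in general position.

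\section{Theoretical results}\label{sec:results}

\begin{theorem}[\bf $\ell_2$ neighborhoods]\label{thm:l2}
Fix $\delta\in(0,1/2]$, $\theta\in(0,1)$ and $D\ge1$. There is $c_0>0$ such that, for all large $n$ and all $d$ with $\delta n\le d\le(1-\delta)n$, there is a nonempty open set of data in general position with the following property. For at least $c_0\binom nd$ admissible patterns, every curve of degree $D$ in $\cN_2(\theta)$ from a point with $\mu\ge1$ to a point with $\mu\le1/2$ has at least $c_0\sqrt n$ arcs.
\end{theorem}

\begin{theorem}[\bf $\ell_\infty$ neighborhoods]\label{thm:linf}
For each fixed $\Gamma>1$, the same statement holds with $\cN_\infty(\Gamma)$ in place of $\cN_2(\theta)$ and $\sqrt{n/\log n}$ in place of $\sqrt n$.
\end{theorem}

Taking $\theta=1/2$ and $D=1$, and using the facts in Section \ref{sec:alg}, we obtain matching bounds.

\begin{corollary}\label{cor:mty}
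On the data of Theorem \ref{thm:l2}, start the predictor--corrector algorithm at any point of $\cN_2(1/4)$ with $\mu=1$. Averaged over the admissible patterns, it takes $\Theta(\sqrt n)$ iterations to reach $\mu\le1/2$.
\end{corollary}

Since the set of data is open, these bounds also hold for a sign-invariant input distribution with a density, conditioned on being feasible and bounded.

\begin{remark}\label{rem:wide}
The upper bound on the products in $\cN_\infty(\Gamma)$ is necessary. For any linear program, the single segment joining the central points with $\mu=1$ and $\mu=1/2$ satisfies $\bx\bs\ge(\mu/3)\one$ throughout. So counting arcs cannot give such a lower bound in the one-sided wide neighborhood.
\end{remark}

\section{Technical overview}\label{sec:overview}

We describe the $\ell_2$ case. We split the inequalities into a \emph{block} of $m\approx\sqrt n$ Gaussian constraints and $n-m$ homogeneous constraints. The two groups share one variable $y$.

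\paragraph{Step 1: A heavy constraint that survives sign flips.}
Repeating a constraint many times, as in \cite{DNT}, is useless here, because the copies receive different signs. Instead we use sign patterns for which the homogeneous constraints define a cone with bounded cross-sections. Such a cone acts like $n-m$ copies of the constraint $y\ge0$. As the gap is halved, it forces $y$ to move by a constant. The block then sees a linear program whose right-hand side depends on $y$. We call the optimal solution of this parametric program the \emph{idealized path}. It changes basis about once in every $y$-interval of length $1/m$.

\paragraph{Step 2: The curve must follow the idealized path.}
Just after a slack of the idealized path leaves zero, it grows by a large factor. Along one polynomial arc in the neighborhood, a slack can change only by a bounded factor. So a basis change forces a knot, provided that the curve approximates every slack of the idealized path in relative terms.

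The relative error is governed by $\mu$ times a rescaled simplex tableau $S$ applied to a vector close to $\one$. An operator norm estimate bounds this by $\mu m^{5/2}$, which would give only $n^{1/3}$ arcs. But for fixed $y$ the law of the tableau is rotation invariant, so $S$ acts in a typical direction, and the error is of order $\mu m^{3/2}$ (Lemma \ref{lem:error}). Estimating the deviation from an idealized process along the random directions it actually takes is a technique also used by Mangoubi and Vishnoi \cite{MV}, for Hamiltonian Monte Carlo. In our normalization $\mu\approx\sqrt m/n$, so $m$ can be a small multiple of $\sqrt n$.

\paragraph{Step 3: Covering a constant fraction of the patterns.}
For generic data, the number $k$ of block constraints in the optimal basis fluctuates by about $\sqrt m$ from one pattern to another. A construction for one value of $k$ therefore covers a vanishing fraction of the patterns. We scale the $l$th column of the homogeneous rows by $R^l$, with $R$ large. After rescaling rows and columns, this one instance is close to the construction for every $k$ at once. Vandermonde's identity then adds up the counts.

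\section{Preliminaries}\label{sec:prelim}

For a family of random variables, $W=\OP(v)$ means the following. For every $\varepsilon>0$ there is $C$ such that $\Pr[\,|W|>Cv\,]\le\varepsilon$ in all sufficiently large dimensions. The constant $C$ may depend on $\delta$ and on the neighborhood, and is uniform in all other parameters.

\begin{lemma}\label{lem:poly}
For each $D$ there is $\kappa_D\ge1$ with the following property. If $f_1,f_2$ are polynomials of degree at most $D$ whose product has no zero on a compact interval, then on that interval
\[
\frac{\max|f_1|}{\min|f_1|}\le\kappa_D\,\frac{\max|f_1f_2|}{\min|f_1f_2|}.
\]
\end{lemma}

\begin{proof}
We may take the interval to be $[0,1]$. By homogeneity and compactness there is $\kappa_D$ with $\max|f_1|\cdot\max|f_2|\le\kappa_D\max|f_1f_2|$. Also $\min|f_1|\cdot\max|f_2|\ge\min|f_1f_2|$. Divide the first inequality by the second.
\end{proof}

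\begin{lemma}\label{lem:two}
Let $x,s,\bar x,\bar s\in\R^m$ have nonzero entries and the same sign pattern, with $(x-\bar x)^\top(s-\bar s)=0$. Suppose that $xs=\mu\omega$ and $\bar x\bar s=\mu\omega(\one+\rho)$, where $\omega\in[\Gamma^{-1},\Gamma]^m$ and $|\rho|\le1/(10\Gamma)$. Then $2/3\le x_i/\bar x_i\le3/2$ for all $i$.
\end{lemma}

\begin{proof}
Put $r_i=x_i/\bar x_i>0$. The orthogonality relation reads
\[
\sum_i\omega_i\big[(1+\rho_i)r_i+1/r_i-2-\rho_i\big]=0.
\]
Completing squares,
\[
\sum_i\omega_i\Big(\sqrt{(1+\rho_i)r_i}-1/\sqrt{r_i}\Big)^2=\sum_i\omega_i\big(\sqrt{1+\rho_i}-1\big)^2\le\Gamma|\rho|^2 .
\]
Hence $|\sqrt{(1+\rho_i)r_i}-1/\sqrt{r_i}|\le\Gamma|\rho|\le0.1$ for each $i$. Since $|\rho_i|\le0.1$, this quantity would exceed $0.3$ if $r_i\notin[2/3,3/2]$.
\end{proof}

\begin{lemma}\label{lem:sphere}
If $v$ is uniform on the unit sphere of $\R^h$, then
\[
|1/v|=\OP(h^{3/2})\qquad\text{and}\qquad\sum_i1/|v_i|=\OP(h^{3/2}\log h).
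\]
\end{lemma}

\begin{proof}
Write $v=\xi/|\xi|$ with $\xi$ standard Gaussian, so that $|\xi|=\OP(\sqrt h)$. With probability at least $1-\varepsilon$, all $|\xi_i|$ are at least $\varepsilon/h$. Restricted to the event $|\xi_i|\ge\varepsilon/h$, the means of $\xi_i^{-2}$ and $|\xi_i|^{-1}$ are at most $h/\varepsilon$ and $1+\log(h/\varepsilon)$. Sum over $i$ and apply Markov's inequality.
\end{proof}

The last lemma shows that lower bounds on the number of arcs survive small changes of the data. Let $\cN$ be one of the two neighborhoods, and let $\cN'$ be of the same type with a strictly larger parameter.

\begin{lemma}\label{lem:stable}
Let $A$ have rank $d$, let $\cF(\sigma)\neq\emptyset$, and let $0<\eta_1<\eta_1'<\eta_0'<\eta_0$. Suppose that every curve of degree $D$ in $\cN'$ from gap at least $\eta_0'$ to gap at most $\eta_1'$ has at least $L$ arcs. Then, for all data close enough to $(A,b,c)$, the set $\cF(\sigma)$ is nonempty, and every curve of degree $D$ in $\cN$ from gap at least $\eta_0$ to gap at most $\eta_1$ has at least $L$ arcs.
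\end{lemma}

\begin{proof}
Mark the perturbed objects with tildes, and write $A^+=(A^\top A)^{-1}A^\top$. The affine map
\[
\Psi(\tilde\bx,\tilde\bs)=\big(b+A\tilde A^+(\tilde\bx-\tilde b),\ \ \tilde\bs+(A^+)^\top(c-A^\top\tilde\bs)\big)
\]
sends solutions of the perturbed linear constraints to solutions of the original ones. It moves bounded sets of such solutions by $o(1)$ as the perturbation tends to zero. Exchanging the roles of the two data sets, we obtain pairs $(\tilde\bx^\circ,\tilde\bs^\circ)\in\tilde\cF(\sigma)$ that converge to a fixed pair in $\cF(\sigma)$.

Consider a curve in $\cN$ for the perturbed data. After passing to a subcurve, its gap runs from $\eta_0$ to $\eta_1$ and stays in $[\eta_1,\eta_0]$. At each of its points, $(\tilde\bx-\tilde\bx^\circ)^\top(\tilde\bs-\tilde\bs^\circ)=0$, that is,
\[
\tilde\bx^\top\tilde\bs^\circ+(\tilde\bx^\circ)^\top\tilde\bs=\tilde\bx^\top\tilde\bs+(\tilde\bx^\circ)^\top\tilde\bs^\circ .
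\]
The right side is bounded, and every term on the left is positive. So the entries of $\tilde\bx$ and $\tilde\bs$ are uniformly bounded. Their products are bounded below, so the entries are also uniformly bounded away from zero. For a small enough perturbation, the image of the curve under $\Psi$ therefore lies in $\cN'$ and runs from gap at least $\eta_0'$ to gap at most $\eta_1'$. It has the same degree and number of arcs.
\end{proof}

\section{Block programs and the idealized path}\label{sec:block}

Throughout Sections \ref{sec:block}--\ref{sec:curves} we fix a degree $D$ and a neighborhood $\cN$, and use the following notation.
\begin{itemize}
\item If $\cN=\cN_2(\theta)$, put $\Gamma=1/(1-\theta)$, $\Lambda=1$ and $\Omega=\{\omega\in\R^m:|\omega-\one|\le1\}$.
\item If $\cN=\cN_\infty(\Gamma)$, put $\Lambda=\log n$ and $\Omega=[0,\Gamma]^m$.
\end{itemize}
Let $M=16\kappa_D\Gamma^2+1$. Let $K\ge1$ be the constant provided by Lemma \ref{lem:good} below, which does not depend on $n$ or $m$. Set
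\begin{equation}\label{eq:m}
m=\Big\lfloor\sqrt{n/(15K\Gamma\Lambda)}\Big\rfloor .
\end{equation}
We assume throughout that $n$ is large.

Let $a,p_1,\dots,p_d\in\R^m$ and $c\in\R^d$ be independent standard Gaussian vectors. Let $q_1,\dots,q_d\in\R^{n-m}$ be the columns of a fixed matrix all of whose square minors are nonzero. For an integer $k$ with $\delta m/2\le k\le(1-\delta/2)m$, write
\[
P=(p_1,\dots,p_k),\quad p=p_{k+1},\quad f=(c_1,\dots,c_k),\quad \varphi=c_{k+1},
\]
\[
q=q_{k+1},\qquad Q=(q_{k+2},\dots,q_d).
\]

\begin{definition}
The $k$th \emph{block program} has data
\[
A^{(k)}=\begin{pmatrix}P&p&0\\0&q&Q\end{pmatrix},\qquad b=\begin{pmatrix}a\\0\end{pmatrix},\qquad c^{(k)}=(f,\varphi,0).
\]
\end{definition}

Almost surely $A^{(k)}$ has rank $d$. Denote the variables by $(z,y,z')$, and split $\bx=(x,u)$, $\bs=(s,t)$ and the sign pattern $(\sigma,\tau)$ according to the two groups of rows. The linear constraints are
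\begin{equation}\label{eq:block}
x=a+yp+Pz,\qquad u=yq+Qz',\qquad P^\top s=f,\qquad Q^\top t=0,
\end{equation}
together with
\[
g:=q^\top t=\varphi-p^\top s .
\]
In particular $u^\top t=yg$, and $y$ is a continuous function of $\bx$. For any two solutions of these constraints,
\begin{equation}\label{eq:mono}
(x-\bar x)^\top(s-\bar s)=-(y-\bar y)(g-\bar g).
\end{equation}
This identity involves only the block rows.

Call $\tau$ \emph{$k$-closed} if the cell $\{z':\tau(q+Qz')>0\}$ is nonempty and bounded.

\begin{lemma}\label{lem:cone}
There are $\binom{n-m-1}{d-k-1}$ patterns that are $k$-closed, and no pattern is $k$-closed for two values of $k$. If $\tau$ is $k$-closed, there is $t^\circ$ with $\tau t^\circ>0$, $Q^\top t^\circ=0$ and $q^\top t^\circ=1$. Moreover, $\tau(yq+Qz')>0$ implies $y>0$.
\end{lemma}

\begin{proof}
A simple arrangement of $r$ hyperplanes in $\R^e$ has $\binom{r-1}{e}$ bounded cells \cite{Buck}. This gives the count.

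If $\tau$ is $k$-closed, no nonzero $z'$ satisfies $\tau Qz'\ge0$. A point in the cell of $\tau$ for some $k'>k$ would give such a $z'$. So $\tau$ is not $k'$-closed.

By Stiemke's theorem of the alternative, there is $t^\circ$ with $\tau t^\circ>0$ and $Q^\top t^\circ=0$. Pairing it with a point of the cell gives $q^\top t^\circ>0$, so we can normalize. Finally, $y=(yq+Qz')^\top t^\circ>0$.
\end{proof}

\noindent{\bf The idealized path.}
Let $N\subset\{1,\dots,m\}$ have size $k$, and let $B$ be its complement, of size $h=m-k$. Put $G=P_N$, which is almost surely invertible, and let $T=P_BG^{-1}$ be the tableau. The basic solution of the block for the parameter $y$ is
\[
x^*_N(y)=0,\qquad x^*_B(y)=a_B+yp_B-T(a_N+yp_N),
\]
\[
s^*_B=0,\qquad s^*_N=G^{-\top}f,\qquad g^*=\varphi-p^\top s^* .
\]
The constraints on $x$ and $s$ in \eqref{eq:block} are equivalent to
\begin{equation}\label{eq:tableau}
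x_B=x^*_B(y)+Tx_N,\qquad s_N=s^*_N-T^\top s_B .
\end{equation}
When the denominators are nonzero, define the rescaled tableau and its size by
\[
S_{il}(y)=\frac{T_{il}}{x_i^*(y)\,s_l^*}\quad(i\in B,\ l\in N),\qquad
\Phi(y)=\sup_{\omega\in\Omega}\big(|S(y)\omega_N|+|S(y)^\top\omega_B|\big).
\]

\begin{definition}\label{def:good}
For $y_0\in[1,1.1]$, put
\[
y_1=y_0+1/m,\qquad y_2=y_0+M/m,\qquad y_3=y_0+(M+1)/m .
\]
The pair $(N,y_0)$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] No entry of $s^*_N$ is zero. No entry of $x^*_B(y)$ vanishes for $y\in[y_0,y_3]$, and some entry vanishes for some $y\in[y_0-1/m,y_0)$.
\item[(G2)] $\sqrt m\le g^*\le1.1\sqrt m$.
\item[(G3)] $\Phi(y_1)$ and $\Phi(y_2)$ are at most $K\Lambda m^{3/2}$.
\end{itemize}
The \emph{pattern} of a good pair is the $\sigma\in\{\pm1\}^m$ given by the signs of $x_B^*(y_0)$ on $B$ and of $s_N^*$ on $N$.
\end{definition}

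For fixed $y_0$, distinct good sets $N$ have distinct patterns. Indeed, if $N$ and $N'$ have the same pattern, then both basic solutions are optimal for the block at $y_0$. Complementary slackness then gives $N\subseteq N'$.

\section{Error bounds for the idealized path}\label{sec:prob}

In this section $k$, $N$ and $y_0$ are fixed, and we show that $(N,y_0)$ is good with constant probability. Note that both $k$ and $h$ lie in $[\delta m/2,m]$.

The kernel of the $k\times(k+2)$ Gaussian matrix $(a_N,p_N,G)$ has the basis
\[
w_0=(1,0,-G^{-1}a_N),\qquad w_1=(0,1,-G^{-1}p_N).
\]
Let $\Sigma$ be the $2\times2$ Gram matrix of $w_0$ and $w_1$. For $i\in B$, let $\xi_i$ be the $i$th row of $(a,p,P)$. Then
\begin{equation}\label{eq:rep}
x_i^*(y)=\xi_i^\top(w_0+yw_1),\qquad g^*=(0,\varphi,f)^\top w_1 .
\end{equation}
The vectors $\xi_i$ and $(\varphi,f)$ are independent standard Gaussians, and are independent of the rows in $N$.

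The kernel is a uniformly random plane. Hence $(w_0,w_1)$ has the law of $ZZ_0^{-1}$, where $Z$ is a $(k+2)\times2$ Gaussian matrix and $Z_0$ is its top $2\times 2$ block. Since $Z^\top Z/k$ tends to the identity in probability,
\begin{equation}\label{eq:Sigma}
\|\Sigma\|=\OP(m),\qquad\|\Sigma^{-1}\|=\OP(1/m).
\end{equation}

\begin{lemma}\label{lem:G12}
There is $\pi_0>0$, depending only on $\delta$ and $M$, such that \textup{(G1)} and \textup{(G2)} hold together with probability at least $2\pi_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Sigma} there is a constant $C\ge1$ such that, with probability at least $1/2$, both eigenvalues of $\Sigma$ lie in $[m/C,Cm]$. Condition on rows in $N$ for which this holds.

By \eqref{eq:rep}, $g^*$ is a centered Gaussian with variance $|w_1|^2\in[m/C,Cm]$. So (G2) has probability bounded below. It is independent of the $\xi_i$.

The zeros $\zeta_i$ of the affine functions $x_i^*(\cdot)$, $i\in B$, are independent. Each is a ratio of jointly Gaussian variables, and has the Cauchy density
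\[
\frac{\sqrt{\det\Sigma}}{\pi\,|w_0+\zeta w_1|^2}.
\]
On $[0,2]$ this density lies between $1/(5\pi C^2)$ and $C^2$. The probability that one zero lies in $[y_0-1/m,y_0)$ and all the others lie outside $[y_0-1/m,y_3]$ is therefore at least
\[
\frac{h}{5\pi C^2m}\Big(1-\frac{C^2(M+2)}{m}\Big)^{h-1},
\]
which is bounded below. Finally, $s_N^*$ almost surely has no zero entry.
\end{proof}

\begin{lemma}\label{lem:error}
For each fixed $y\in[1,2]$, we have $\Phi(y)=\OP(\Lambda m^{3/2})$.
\end{lemma}

\begin{proof}
Abbreviate $x^*=x_B^*(y)$, $s^*=s_N^*$ and $S=S(y)$. We first show that
\begin{equation}\label{eq:sizes}
\|T\|_F=\OP(m),\qquad 1/|x^*|=\OP(1/m),\qquad 1/|s^*|=\OP(1/\sqrt m).
\end{equation}
Given $G$, the variable $|G^{-1}a_N|^2$ has mean $\|G^{-1}\|_F^2$ and second moment at most $3\|G^{-1}\|_F^4$. By the Paley--Zygmund inequality, $|G^{-1}a_N|\ge\|G^{-1}\|_F/2$ with conditional probability at least $3/16$. Since $|G^{-1}a_N|\le|w_0|=\OP(\sqrt m)$, it follows that $\|G^{-1}\|_F=\OP(\sqrt m)$. Now $\E[\,\|T\|_F^2\mid G\,]=h\|G^{-1}\|_F^2$ gives the first bound.

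Given the rows in $N$, the entries of $x^*$ are independent centered Gaussians with variance at least $1/\|\Sigma^{-1}\|$. This gives the second bound. The third holds because $|s^*|^2$ has the same law as $|G^{-1}a_N|^2=|w_0|^2-1$.

Next we use symmetry. Multiply the rows of $(a,p,P)$ in $B$ by an orthogonal matrix $O_1$, and those in $N$ by an orthogonal matrix $O_2$. This preserves the law of the data, and maps
\[
(T,x^*,s^*)\mapsto(O_1TO_2^\top,\ O_1x^*,\ O_2s^*).
\]
So $\hat x=x^*/|x^*|$ and $\hat s=s^*/|s^*|$ are uniform on their spheres. Let $\mathcal G$ be the information in $x^*$, $s^*$ and $\|T\|_F$. Given $\mathcal G$, the law of $T$ is invariant under all $O_1,O_2$ that fix $x^*$ and $s^*$.

For $\mathcal G$-measurable vectors $\alpha\in\R^B$ and $\beta\in\R^N$, define
\[
[\alpha]^2=(\alpha^\top\hat x)^2+\frac{|\alpha|^2}{h-1},\qquad
[\beta]^2=(\beta^\top\hat s)^2+\frac{|\beta|^2}{k-1}.
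\]
If $O_1$ is uniform among the orthogonal matrices fixing $\hat x$, then $\E[O_1\alpha\alpha^\top O_1^\top]\preceq[\alpha]^2I$. The same holds for $\beta$. Averaging over $O_1$ and $O_2$ independently, we get
\begin{equation}\label{eq:typical}
\E\big[(\alpha^\top T\beta)^2\mid\mathcal G\big]\le\|T\|_F^2\,[\alpha]^2\,[\beta]^2 .
\end{equation}

Take $\alpha_i=e_i/x_i^*$ and $\beta_l=e_l/s_l^*$, so that $S_{il}=\alpha_i^\top T\beta_l$. Since $\alpha_i^\top\hat x=1/|x^*|$, Lemma \ref{lem:sphere} gives
\begin{align*}
\sum_i[\alpha_i]^2\le\Big[\sum_i\alpha_i\Big]^2&=\frac1{|x^*|^2}\Big(h^2+\frac{|1/\hat x|^2}{h-1}\Big)=\frac{\OP(m^2)}{|x^*|^2},\\
\sum_i[\alpha_i]&\le\frac1{|x^*|}\Big(h+\frac{\sum_i1/|\hat x_i|}{\sqrt{h-1}}\Big)=\frac{\OP(m\log m)}{|x^*|}.
\end{align*}
The same bounds hold for the $\beta_l$, with $|s^*|$ in place of $|x^*|$.

In the $\ell_2$ case,
\[
\Phi(y)\le|S\one|+|S^\top\one|+2\|S\|_F .
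\]
By \eqref{eq:typical}, each of $|S\one|^2$, $|S^\top\one|^2$ and $\|S\|_F^2$ has conditional mean at most
\[
\|T\|_F^2\Big[\sum_i\alpha_i\Big]^2\Big[\sum_l\beta_l\Big]^2=\frac{\|T\|_F^2\,\OP(m^4)}{|x^*|^2|s^*|^2}.
\]
By \eqref{eq:sizes} this is $\OP(m^3)$, and Markov's inequality finishes this case.

In the $\ell_\infty$ case, $|S\omega_N|^2\le\Gamma^2\sum_i(\sum_l|S_{il}|)^2$ for all $\omega\in\Omega$. By Minkowski's inequality and \eqref{eq:typical}, the last sum has conditional mean at most
\[
\|T\|_F^2\sum_i[\alpha_i]^2\Big(\sum_l[\beta_l]\Big)^2=\OP(m^3\log^2m).
\]
The term $|S^\top\omega_B|$ is bounded in the same way, and $\log m\le\Lambda$.
\end{proof}

\begin{lemma}\label{lem:good}
There is $K\ge1$, depending only on $\delta$, $D$ and $\cN$, such that for all large $m\le n$, each pair $(N,y_0)$ is good with probability at least $\pi_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:error}, we can choose $K$ so that (G3) fails with probability at most $\pi_0$. Combine this with Lemma \ref{lem:G12}.
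\end{proof}

\section{Analysis of curves in a block program}\label{sec:curves}

The arguments in this section are deterministic. Fix a good pair $(N,y_0)$ with pattern $\sigma$, and a $k$-closed $\tau$.

The set $\cF(\sigma,\tau)$ is nonempty. To see this, take $y=y_0$, and in \eqref{eq:tableau} take $x_N$ and $s_B$ to be small positive multiples of $\sigma_N$ and $\sigma_B$. Then $x$ and $s$ have sign pattern $\sigma$, and $g>0$ by (G2). Let $u$ be $y_0$ times a slack vector from the cell of $\tau$, and let $t=gt^\circ$.

Consider a curve of degree $D$ in $\cN$ for the pattern $(\sigma,\tau)$. Assume that its gap runs from $1.45\sqrt m$ to $0.8\sqrt m$ and stays between these values. By \eqref{eq:m}, all of its points satisfy
\begin{equation}\label{eq:mu}
\mu\le\frac{1.45\sqrt m}{n}\le\frac{1}{10\,\Gamma K\Lambda m^{3/2}},\qquad x^\top s\le\Gamma m\mu\le\frac{0.1}{\sqrt m}.
\end{equation}
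The gap equals $x^\top s+yg$, and $y>0$ by Lemma \ref{lem:cone}.

\begin{lemma}\label{lem:sweep}
The curve starts with $y>y_2$ and ends with $y<y_1$.
\end{lemma}

\begin{proof}
Let $\bar y\in\{y_0,y_3\}$, and apply \eqref{eq:mono} to a point of the curve and to $(x^*(\bar y),s^*)$. By (G1), we have $\sigma x^*(\bar y)\ge0$ and $\sigma s^*\ge0$. Also $x^*(\bar y)^\top s^*=0$. Therefore
\begin{equation}\label{eq:cross}
(\bar y-y)(g-g^*)=x^\top s-x^\top s^*-x^*(\bar y)^\top s\le\frac{0.1}{\sqrt m}.
\end{equation}
Suppose that $y\le y_2$ at the start. For large $m$ we have $y_2\le1.15$, and so
\[
g\ge\frac{1.45\sqrt m-0.1/\sqrt m}{1.15}\ge1.25\sqrt m .
\]
With $\bar y=y_3$, the left side of \eqref{eq:cross} is then at least $0.15/\sqrt m$, a contradiction.

Suppose that $y\ge y_1$ at the end. Then $y\ge 1$, so $g\le0.8\sqrt m$. With $\bar y=y_0$, the left side of \eqref{eq:cross} is at least $0.2/\sqrt m$, again a contradiction.
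\end{proof}

\begin{lemma}\label{lem:track}
At any point of the curve with $y\in\{y_1,y_2\}$, we have $1/2\le x_i/x_i^*(y)\le2$ for all $i\in B$.
\end{lemma}

\begin{proof}
Put $\omega=xs/\mu$, which lies in $\Omega\cap[\Gamma^{-1},\Gamma]^m$. Define
\[
\bar x_N=\frac{\mu\,\omega_N}{s^*_N},\qquad \bar x_B=x_B^*(y)+T\bar x_N,\qquad
\bar s_B=\frac{\mu\,\omega_B}{x_B^*(y)},\qquad \bar s_N=s_N^*-T^\top\bar s_B .
\]
By \eqref{eq:tableau}, this pair satisfies the block constraints with the same value of $y$. So $(x-\bar x)^\top(s-\bar s)=0$ by \eqref{eq:mono}.

Set $\rho_B=\mu S(y)\omega_N$ and $\rho_N=-\mu S(y)^\top\omega_B$. Then
\[
\bar x_B=x_B^*(y)(\one+\rho_B),\qquad \bar s_N=s_N^*(\one+\rho_N),\qquad \bar x\bar s=\mu\omega(\one+\rho).
\]
By (G3) and \eqref{eq:mu}, $|\rho|\le\mu\Phi(y)\le1/(10\Gamma)$. In particular $\bar x$ and $\bar s$ have sign pattern $\sigma$. Lemma \ref{lem:two} gives $x_i/\bar x_i\in[2/3,3/2]$, and $\bar x_i/x_i^*(y)\in[0.9,1.1]$ for $i\in B$.
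\end{proof}

\begin{lemma}\label{lem:knot}
The curve has a knot at which $y\in[y_1,y_2]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sweep} and continuity, some subcurve runs from $y=y_2$ to $y=y_1$ and keeps $y\in[y_1,y_2]$. Suppose that it contains no knot, so that it lies on one arc. Along it, each product $x_is_i$ varies by a factor of at most $2\Gamma^2$. By Lemma \ref{lem:poly}, each $|x_i|$ varies by a factor of at most $2\kappa_D\Gamma^2$.

By (G1), some $x_i^*(\cdot)$ with $i\in B$ has a zero $\zeta\in[y_0-1/m,y_0)$. For this $i$,
\[
\frac{x_i^*(y_2)}{x_i^*(y_1)}=\frac{y_2-\zeta}{y_1-\zeta}\ge\frac M2 .
\]
By Lemma \ref{lem:track}, the values of $|x_i|$ at the two ends of the subcurve have ratio at least $M/8>2\kappa_D\Gamma^2$. This is a contradiction.
\end{proof}

Now let $Y_k(\sigma)$ be the set of $y_0\in[1,1.1]$ for which some good pair $(N,y_0)$ has pattern $\sigma$. Let $\ell_k(\sigma)\le0.1$ be its Lebesgue measure.

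\begin{lemma}\label{lem:count}
Suppose that $\ell_k(\sigma)>0$ and that $\tau$ is $k$-closed. Then $\cF(\sigma,\tau)\ne\emptyset$ in the $k$th block program. Every curve of degree $D$ in $\cN$ from gap at least $1.45\sqrt m$ to gap at most $0.8\sqrt m$ has at least $m\,\ell_k(\sigma)/M$ arcs.
\end{lemma}

\begin{proof}
Nonemptiness was shown above. Pass to a subcurve whose gap runs from $1.45\sqrt m$ to $0.8\sqrt m$ and stays between these values. By Lemma \ref{lem:knot}, every $y_0\in Y_k(\sigma)$ lies in $[y-M/m,\,y]$ for the value $y$ at some knot. So $Y_k(\sigma)$ is covered by intervals of length $M/m$, one for each knot.
\end{proof}

\section{Bounds for data in general position}\label{sec:generic}

\begin{proof}[Proof of Theorems \ref{thm:l2} and \ref{thm:linf}]
Let $\cN$ be the neighborhood in the theorem, and let $\cN'$ be of the same type with a strictly larger parameter. We apply Sections \ref{sec:block}--\ref{sec:curves} to $\cN'$.

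\medskip\noindent\emph{Choice of the block.}
Let $\mathcal T$ be the set of triples $(k,\sigma,\tau)$ in which $k$ lies in the range of Section \ref{sec:block}, $\tau$ is $k$-closed, and $\ell_k(\sigma)>0$. For fixed $y_0$, distinct good sets have distinct patterns. Hence Lemma \ref{lem:good} and Fubini's theorem give
\[
\E\sum_\sigma\ell_k(\sigma)=\sum_{N}\int_1^{1.1}\Pr[(N,y_0)\text{ is good}]\,dy_0\ge\frac{\pi_0}{10}\binom mk .
\]
By Lemma \ref{lem:cone},
\[
\E\sum_{(k,\sigma,\tau)\in\mathcal T}\ell_k(\sigma)\ge\frac{\pi_0}{10}\sum_{\delta m/2\le k\le(1-\delta/2)m}\binom mk\binom{n-m-1}{d-k-1}.
\]
If $k$ were unrestricted, the sum on the right would equal $\binom{n-1}{d-1}\ge\delta\binom nd$, by Vandermonde's identity. Its terms are proportional to a hypergeometric distribution with mean $m(d-1)/(n-1)$ and variance at most $m/4$. By Chebyshev's inequality, the restricted range carries at least half of the total. Put $\lambda=\delta\pi_0/40$. We can therefore fix $a,p_1,\dots,p_d,c$, outside the null sets excluded earlier, so that
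\begin{equation}\label{eq:total}
\sum_{(k,\sigma,\tau)\in\mathcal T}\ell_k(\sigma)\ge2\lambda\binom nd .
\end{equation}

\medskip\noindent\emph{One instance for all $k$.}
For $R>1$, consider the data
\[
A_R=\begin{pmatrix}p_1&p_2&\cdots&p_d\\ Rq_1&R^2q_2&\cdots&R^dq_d\end{pmatrix},\qquad b=\begin{pmatrix}a\\0\end{pmatrix},\qquad c .
\]
Fix $k$. Multiply the last $n-m$ rows of $(A_R,b)$ by $R^{-(k+1)}$. For each $l>k+1$, multiply column $l$ of the matrix, and the entry $c_l$, by $R^{k+1-l}$. As $R\to\infty$, the resulting data converge to $(A^{(k)},b,c^{(k)})$.

These rescalings can be applied to any data. The column scaling does not change the pairs $(\bx,\bs)$. The row scaling multiplies $u$ by a positive constant and divides $t$ by it. So both preserve signs, gaps, neighborhoods, and the degree and number of arcs of a curve.

Apply Lemmas \ref{lem:count} and \ref{lem:stable} to each of the finitely many triples in $\mathcal T$, with
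\[
(\eta_1,\eta_1',\eta_0',\eta_0)=(0.75,\ 0.8,\ 1.45,\ 1.5)\cdot\sqrt m .
\]
For $R$ large enough, we obtain an open neighborhood $\mathcal U$ of $(A_R,b,c)$ with the following property. For all data in $\mathcal U$ and all $(k,\sigma,\tau)\in\mathcal T$, the set $\cF(\sigma,\tau)$ is nonempty, and every curve of degree $D$ in $\cN$ from gap at least $1.5\sqrt m$ to gap at most $0.75\sqrt m$ has at least $m\,\ell_k(\sigma)/M$ arcs. The data in general position form a nonempty open subset of $\mathcal U$.

\medskip\noindent\emph{Counting the hard patterns.}
By Lemma \ref{lem:cone}, $\tau$ determines $k$. So distinct triples in $\mathcal T$ give distinct admissible patterns, and $|\mathcal T|\le\binom nd$. Let $H$ be the number of triples with $\ell_k(\sigma)\ge\lambda$. Since $\ell_k(\sigma)\le0.1$, inequality \eqref{eq:total} gives
\[
2\lambda\binom nd\le0.1H+\lambda\binom nd .
\]
Hence $H\ge10\lambda\binom nd$. Each of these patterns requires at least $\lambda m/M$ arcs, and $m=\Theta(\sqrt{n/\Lambda})$ by \eqref{eq:m}.

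Finally, multiply the objective by $n/(1.5\sqrt m)$. The two gap values then correspond to $\mu=1$ and $\mu=1/2$. Since $\Lambda=1$ for $\cN_2$ and $\Lambda=\log n$ for $\cN_\infty$, both theorems follow.
\end{proof}

\section{Conclusions and future directions}\label{sec:conclusion}

Random signs make parametric simplex paths short, but they do not improve the cost of halving the gap along the central path. That cost is $\Theta(\sqrt n)$ in the sign-invariant model, as it is in the worst case, and predictors of fixed order do not change it. An average-case proof of the $n^{1/4}$ prediction must therefore use more about the input distribution than sign symmetry and general position.

Our theorems concern one halving of the gap. We do not show that an average of $\Omega(\sqrt n\log(1/\epsilon))$ steps is needed to reduce the gap by a large factor $1/\epsilon$. That would require a typical pattern to be hard at many scales. We also do not know whether the logarithm in Theorem \ref{thm:linf} can be removed.

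\paragraph{Wider neighborhoods.}
The results do not cover infeasible-start methods, or methods that allow some products $x_is_i$ to be much larger than their mean. By Remark \ref{rem:wide}, a lower bound for the latter would have to use the particular search directions. It is open whether some such method achieves $o(\sqrt n)$ iterations per halving on average for all data in general position with proportional dimensions.

\end{document}
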